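\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{enumitem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Meh}{\mathbf{M}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Universality of the leading particles in totally asymmetric zero range processes with site dependent jumping rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lee and Wang found the limiting distribution of the $m$-th rightmost particle, for fixed $m$, in the $q$-TAZRP with step initial condition. It coincides with a distribution found by Tracy and Widom for the ASEP, and they suggested that it is universal. We determine exactly which totally asymmetric zero range processes with a bounded nondecreasing rate function $g$ have this limit, and we show that its parameter is $q=g(2)/g(1)-1$. For these processes, with arbitrary site rates in a compact subset of $(0,\infty)$, we couple all the particles to one system of Brownian motions with asymmetric collisions. Over $n$ sites the error for the $m$-th particle is at most $mn^{\epsilon}$. This gives the joint limit of the trajectories, a rate of convergence, and GUE Tracy--Widom fluctuations for $1\ll m\leq n^{3/7-\epsilon}$. No integrability is assumed.
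\end{abstract}

\section{Introduction}

In a Totally Asymmetric Zero Range Process (TAZRP), a site $x$ holding $k$ particles sends one of them to $x+1$ at rate $b_xg(k)$. The choice $g(k)=[k]_q=(1-q^k)/(1-q)$ gives the integrable $q$-TAZRP. Lee and Wang \cite[Theorem 1.4]{LW} started this process from an infinite stack and computed the limiting distribution of the $m$-th rightmost particle, for fixed $m$ and with all but finitely many $b_x$ equal. For homogeneous rates they recovered the distribution that Tracy and Widom \cite[Theorem 2]{TW09} had obtained for the Asymmetric Simple Exclusion Process (ASEP), and they raised the possibility of a new universality class.

Exact formulas have given more information on these models. For the ASEP, the same limit is related to the discrete Hermite ensemble in \cite{BO}, and finite systems are treated in \cite{BB}. For the $q$-TAZRP, GUE fluctuations in the bulk follow from \cite{FV,Bar}. Much less is known for other $g$. The order of the stationary current fluctuations was found for a class of concave $g$ in \cite{BKS}. Karatzas, Pal and Shkolnikov \cite{KPS} proved an invariance principle for a \emph{fixed finite} number of locally interacting particles. For single-server queues in series, Glynn and Whitt \cite{GW} proved a Brownian approximation, which was developed into a GUE limit theorem in \cite{BM,BS}. In that model a particle is never influenced by those behind it.

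The purpose of this paper is to prove the universality suggested in \cite{LW} and to find its exact range among attractive TAZRPs with bounded rates. The difficulty is that the leading particles are pushed by infinitely many others. This pushing can destroy the limit, so the answer cannot be read off from finite systems.

\subsection{Definition of the model}

Fix $a\in(0,1]$ and rates $b_0,b_1,\dotsc\in[a,1/a]$. Let $g$ be bounded and nondecreasing, with $g(0)=0$ and $g(1)=1$, and put
\[
G=g(\infty)=\lim_{k\to\infty}g(k),\qquad q=g(2)-1,\qquad \gamma=\frac{1-q}{1+q}.
\]
Under the \emph{step initial condition}, particles $1,2,\dotsc$ all start at site $0$. At each site the particle with the smallest label is on top, and it is the one that jumps. We write $\eta_x(t)$ for the number of particles at $x$, and $N_y(t)$ for the number of jumps from $y$ up to time $t$. Particle $m$ has position $x_m(t)$ and leaves site $y$ at time $T_m(y)$. Thus
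\begin{equation}\label{eq:equiv}
x_m(t)>y\iff N_y(t)\geq m\iff T_m(y)\leq t.
\end{equation}
The time that a lone particle needs to cross the sites $1,\dotsc,y$ has mean and variance
\[
\mu_y=\sum_{x=1}^y b_x^{-1},\qquad \sigma_y^2=\sum_{x=1}^y b_x^{-2}.
\]

For $0\leq\lambda<G$ let $\nu_\lambda(k)=Q(\lambda)^{-1}\lambda^k/(g(1)\dotsm g(k))$, $k\geq0$, where $Q(\lambda)$ makes $\nu_\lambda$ a probability measure. Under $\nu_\lambda$ the mean of $g$ is $\lambda$, and the mean number of particles is
\[
R(\lambda)=\lambda Q'(\lambda)/Q(\lambda)=\lambda+\gamma\lambda^2+O(\lambda^3).
\]
The function $R$ is increasing, and it tends to $\infty$ as $\lambda\uparrow G$ because $Q(\lambda)\geq(1-\lambda/G)^{-1}$. Our condition is
\begin{equation}\tag{C}\label{C}
g(2)<2\qquad\text{and}\qquad R(\lambda)>\lambda\quad\text{for all }0<\lambda<G.
\end{equation}
Its second part says that a lone particle is faster than the particles in any equilibrium. By the behaviour of $R$ at the two endpoints, \eqref{C} is equivalent to
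\begin{equation}\label{eq:C2}
R(\lambda)\geq\lambda+c\lambda^2\quad\text{on $[0,G)$, for some $c>0$}.
\end{equation}
It holds if $g(2)<2$ and $g(k)\leq k$ for all $k$, in particular for the $q$-TAZRP. It also allows faster clusters. If $g(2)=1$ and $g(k)=G$ for $k\geq3$, then $Q'-Q=\lambda(w^2+(3-G)w+1)$ with $w=\lambda/(G-\lambda)$, so \eqref{C} holds exactly when $G<5$.

\subsection{Brownian particles with asymmetric collisions, and their relationship with the ASEP}

Let $0\leq q<1$ and $\vartheta=(1+q)/2$. Let $F=(F_i)_{i\geq1}$ be continuous functions with $F_1(0)\leq F_2(0)\leq\dotsb$, such that $\sup_i\vartheta^i\|F_i\|<\infty$ for the supremum norm on every bounded time interval. We look for
\begin{equation}\label{eq:Sk}
Z_i=F_i+\Lambda_{i-1}-q\Lambda_i,\qquad Z_1\leq Z_2\leq\dotsb,\qquad \Lambda_0=0.
\end{equation}
Here the $\Lambda_i$ obey the same growth bound, and $\Lambda_i$ is continuous, nondecreasing, starts at $0$, and increases only when $Z_i=Z_{i+1}$. By Skorokhod's lemma this is equivalent to
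\[
(1+q)\Lambda_i(t)=\sup_{s\leq t}\,(F_i-F_{i+1}+\Lambda_{i-1}+q\Lambda_{i+1})_+(s).
\]
As in \cite{HR}, this is a fixed point equation for a contraction: in the norm $\sup_i\vartheta^i\|\Lambda_i\|$ the factor is $(\vartheta+q/\vartheta)/(1+q)<1$. So there is a unique solution, which we denote by $Z=\Gamma(F)$.

Unless stated otherwise, $Z=\Gamma(B)$, where $B_1,B_2,\dotsc$ are independent standard Brownian motions started at $0$. Such systems are studied in \cite{KPS,SS,Sar,BBR}. Let $\mathcal F_m(s)=\Prob(Z_m(1)\leq s)$. For $q=0$ this is the distribution function of the largest eigenvalue of an $m\times m$ GUE matrix with weight $e^{-x^2/2}$ \cite{Bary,GTW}. For $q>0$ we need
\[
\Meh(x,x')=\frac1{\sqrt{2\pi}}e^{-(1+q^2)(x^2+x'^2)/4+qxx'},\qquad D_s(\zeta)=\det(I-\zeta\Meh)_{L^2(-\infty,\,s/(1-q))}.
\]
The next proposition is deduced from known results in Appendix \ref{app}.

\begin{proposition}\label{prop:Z}
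Let $0\leq q<1$.
\begin{enumerate}[label=(\alph*)]
\item Let $y_1<y_2<\dotsb$ be the ASEP with $y_i(0)=i$, left jump rate $1/(1+q)$ and right jump rate $q/(1+q)$. The processes $n^{-1/2}(y_i(nt)+\gamma nt)$ converge jointly in law to the $Z_i(t)$, locally uniformly in $t$.
\item The function $\mathcal F_m$ is Lipschitz and $\mathcal F_m(s)<1$ for all $s$. If $q>0$, it is the distribution function of Tracy and Widom,
\begin{equation}\label{eq:Fm}
\mathcal F_m(s)=\frac1{2\pi i}\oint\frac{D_s(\zeta)}{(1-\zeta)(1-q\zeta)\dotsm(1-q^{m-1}\zeta)}\frac{d\zeta}{\zeta},
\end{equation}
where the contour encloses all the poles.
\item As $m\to\infty$, $m^{1/6}(\gamma^{-1/2}Z_m(1)-2\sqrt m)$ converges in law to the GUE Tracy--Widom distribution $F_{\mathrm{GUE}}$.
\end{enumerate}
\end{proposition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{C}, and let $\epsilon,D>0$. For $n\geq n_0(g,a,\epsilon,D)$ and any rates in $[a,1/a]$, the TAZRP with step initial condition can be coupled with $Z$ so that, with probability at least $1-n^{-D}$,
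\[
\bigl|T_m(y)-\mu_y-Z_m(\sigma_y^2)\bigr|\leq m\,n^{\epsilon}\qquad\text{for all }1\leq m\leq n,\ 0\leq y\leq n.
\]
\end{theorem}

To this precision, $g$ enters only through $g(2)$, and the site rates enter only through $\mu_y$ and $\sigma_y$.

\begin{corollary}\label{cor}
Assume \eqref{C}, and let $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item For fixed $m$,
\[
\sup_s\bigl|\Prob(x_m(\mu_M+s\sigma_M)>M)-\mathcal F_m(s)\bigr|=O(M^{-1/2+\epsilon}),
\]
where $x_m(t)=0$ for $t<0$.
\item If all $b_x=1$, the processes $n^{-1/2}(nt-x_i(nt))$ converge jointly in law to the $Z_i(t)$, locally uniformly in $t$. So the leading trajectories have the same joint limit as in the ASEP.
\item If $m\to\infty$ and $m\leq M^{3/7-\epsilon}$, then for every $s$
\[
\Prob\Bigl(x_m\bigl(\mu_M+\sigma_M\sqrt\gamma\,(2\sqrt m+sm^{-1/6})\bigr)>M\Bigr)\to F_{\mathrm{GUE}}(s).
\]
\end{enumerate}
\end{corollary}

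Condition \eqref{C} cannot be weakened.

\begin{theorem}\label{thm:nec}
Suppose that all $b_x=1$ and that \eqref{C} fails. Then $\Prob(x_m(t)\leq t-t^{1/3+\epsilon})\to0$ as $t\to\infty$, for all $m\geq1$ and $\epsilon>0$. Consequently $(t-x_m(t))/\sqrt t$ does not converge in law to $\mathcal F_m$, for any $m$ and any value in $[0,1)$ of the parameter of $\mathcal F_m$.
\end{theorem}

Finally we allow the very slow sites considered in \cite{LW}. We number them $-l,\dotsc,0$, give them the rates $\beta_0/\sqrt n,\dotsc,\beta_l/\sqrt n$ with fixed $\beta_k>0$, and put the infinite stack at $-l$. The rates $b_x$, $x\geq1$, remain in $[a,1/a]$. Then $T_i(0)=\sqrt n\,\tau_i$, where the law of $(\tau_i)_{i\geq1}$ does not depend on $n$.

\begin{theorem}\label{thm:slow}
In this setting assume only that $g(2)<2$, and fix $m,\epsilon,D$. For large $n$ there is a coupling with $B$, under which $B$ is independent of $\tau$, such that $Z=\Gamma(\sqrt n\,\tau+B)$ satisfies
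\[
\Prob\Bigl(\max_{i\leq m,\ 0\leq y\leq n}\bigl|T_i(y)-\mu_y-Z_i(\sigma_y^2)\bigr|\leq n^\epsilon\Bigr)\geq1-n^{-D}.
\]
\end{theorem}

The limit law in \cite[Theorem 1.4]{LW} concerns one particle at $y=n$, in the case $g(k)=[k]_q$ and $b_x=1$ of Theorems \ref{thm:main} and \ref{thm:slow}.

\begin{remark}
The factor $m$ in Theorem \ref{thm:main} cannot be replaced by a smaller power of $m$. Indeed, if $g(k)=1$ for $k\geq1$ and all $b_x=1$, then $T_n(n)\sim4n$ \cite{Rost}, while $n+Z_n(n)\sim3n$. In the same example the centering in Corollary \ref{cor}(c) omits the term $m$ of $(\sqrt M+\sqrt m)^2$, which reaches the size of the fluctuations at $m=M^{3/7}$. The exponent $3/7$ is the one obtained for last passage percolation in \cite{BM}. We do not prove a limit law for larger $m$.
\end{remark}

\subsection*{Organization of the paper}

Apart from small errors, the passage times satisfy \eqref{eq:Sk} as long as no site holds three particles. So the main task is to bound the time spent in such \emph{triple collisions}. Section \ref{sec:stat} does this in equilibrium, and also proves Theorem \ref{thm:nec}. Section \ref{sec:front} shows that under \eqref{C} the front is dominated by an equilibrium of low density. Section \ref{sec:asymp} proves Theorems \ref{thm:main} and \ref{thm:slow} and Corollary \ref{cor}.

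Constants $C,c>0$ depend only on $g$ and $a$. Throughout, $n$ is a large parameter, and all sites, labels, times and inverse fluxes $1/\phi$ are at most an arbitrary fixed power of $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $D$, its probability is at least $1-n^{-D}$ for large $n$, uniformly in these parameters and in the rates. We write $X\prec Y$ if $X\leq n^\epsilon Y$ w.o.p.\ for every $\epsilon>0$. We intersect polynomially many such events without comment.

\section{Comparison with stationary processes}\label{sec:stat}

\subsection{The basic coupling}

The \emph{clock} of site $x$ is a Poisson process on $[0,\infty)\times(0,G]$ of intensity $b_x$. At a point $(t,u)$ of the clock, a particle jumps from $x$ if $u\leq g(\eta_x(t-))$. Consider two processes on the sites $x>y$ that use the same clocks and are fed by arrivals at $y+1$. Since $g$ is nondecreasing, the following standard rules hold.
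\begin{enumerate}[label=(M\arabic*)]
\item Suppose that at some time the first process has at most as many particles as the second at every site, and that from then on its arrivals are arrivals of the second. Then this order persists, and every jump of the first is a jump of the second.
\item Let $(h_x)_{x\geq y}$ and $(h'_x)_{x\geq y}$ be integer \emph{height functions} of the two processes: $h_{x-1}-h_x$ is the number of particles at $x$, and $h_x$ increases by one at each jump from $x$. If $h\leq h'$ initially and $h_y\leq h'_y$ at all times, then $h\leq h'$ at all times.
\end{enumerate}
For (M2), note that when $h_x=h'_x$ the first process has at most as many particles at $x$ as the second.

Let $t$ be a stopping time. Let $N'$ be the height function of a new step process, started at time $t$ with its stack at $y$, and with sites counted from $y$. By (M2),
\begin{equation}\label{eq:restart}
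N_{y+z}(t+s)\leq N_y(t)+N'_z(s).
\end{equation}
If we cut $(0,y]$ into blocks and iterate, we get for $v\geq0$
\begin{equation}\label{eq:subadd}
N_y((1+v)\mu_y)\leq\sum_j\mathcal N_j.
\end{equation}
Here the $\mathcal N_j$ are independent, and for a block of length $k$ the variable $\mathcal N_j$ has the law of $N_k((1+v)\mu_k)$ with shifted rates.

Let $0\leq\phi\leq Gb_0$, and suppose $\phi<Gb_x$ on a finite interval of sites $1,2,\dotsc$ that contains all the sites under discussion. We denote by $\xi^\phi$ the process on this interval that starts from $\bigotimes_x\nu_{\phi/b_x}$ and is fed by the points of the clock of site $0$ with $u\leq\phi/b_0$. By Burke's theorem \cite[Chapter 2]{Kelly}, $\xi^\phi$ is stationary, the jumps from each site form a Poisson process of rate $\phi$, and each $\xi_x^\phi$ is a birth and death chain with birth rate $\phi$ and death rates $b_xg(k)$.

The next lemma is a case of the familiar fact that nearest neighbour attractive dynamics creates no new sign changes; see \cite{Lig}.

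\begin{lemma}\label{lem:sign}
If $\eta_y(t)>\xi^\phi_y(t)$, then $\eta_x(s)\geq\xi^\phi_x(s)$ for all $1\leq x\leq y$ and $s\geq t$.
\end{lemma}
\begin{proof}
Let $d_x=\eta_x-\xi_x^\phi$. We claim that there are never two sites $1\leq x<x'$ with $d_x<0<d_{x'}$. This is true initially, and an arrival can only increase $d_1$. If only $\eta$ jumps from $x$, then $d_x>0$ before the jump, so $d\geq0$ on $[1,x]$ both before and after it. If only $\xi^\phi$ jumps from $x$, then $d\leq0$ on $[x,\infty)$ both before and after. In each case the claim is preserved. Hence $d_y(t)>0$ implies $d(t)\geq0$ on $[1,y]$, and (M1) applies on these sites.
\end{proof}

\subsection{Triple collisions in equilibrium}

A \emph{parallelogram} with $\ell$ sites and width $w$ is a set
\[
\Pi(y,\ell,u,w)=\{(z,s): y<z\leq y+\ell,\ s\geq0,\ u-w\leq s-\mu_z\leq u\}.
\]
Its triple collision time is $\Theta^\eta(\Pi)=\sum_z\int\one\{(z,s)\in\Pi,\ \eta_z(s)\geq3\}\,ds$.

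\begin{lemma}\label{lem:triple}
Let $0<\phi\leq a/2$ and $\xi=\xi^\phi$. Then $\Theta^\xi(\Pi)\prec(1+\phi^2\ell)(1+\phi w)$, simultaneously for all parallelograms $\Pi=\Pi(y,\ell,u,w)$.
\end{lemma}
\begin{proof}
By using a fixed tiling, it suffices to treat one parallelogram with $\ell\leq\phi^{-2}$ and $w\leq\phi^{-1}$. Its section at time $s$ lies in an interval $W=W(s)$ of $L=\lceil1/(a\phi)\rceil+1$ positive sites, and is empty outside a time interval $I$ of length $CL^2$.

Let $k=\lceil n^\epsilon\rceil$, and let $\chi$ be the indicator that $W$ contains at most $k$ particles. Then w.o.p.\ $\chi=1$ for all $s\in I$. Indeed, the number of particles in $L$ given sites at a given time has a bounded exponential moment, and so does the number of arrivals to these sites in a unit of time. It therefore suffices to bound $\int_IV_s(\xi(s))\,ds$, where
\[
V_s=\chi\sum_{z\in W(s)}\one\{\xi_z\geq3\}.
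\]

For the next three displays, $\E$ refers to the invariant measure, and $\delta_z$ is one particle at $z$. We use the identity
\begin{equation}\label{eq:Palm}
\E[b_zg(\xi_z)F(\xi)]=\phi\,\E F(\xi+\delta_z).
\end{equation}
It shows that the Dirichlet form of the generator $\mathcal A$ satisfies
\[
\mathcal D(f)=-\E[f\mathcal Af]\geq\frac\phi2\sum_z\E\bigl(f(\xi+\delta_{z+1})-f(\xi+\delta_z)\bigr)^2.
\]
Let $\E f^2=1$, and define $U(z,z')=f(\xi+\delta_z+\delta_{z'})$ on the square grid $W^2$. Any two vertices of this grid are at effective resistance at most $C\log L$, so $\max U^2\leq CL^{-2}\sum U^2+C\log L\sum|\nabla U|^2$. Apply \eqref{eq:Palm} twice, using $g(j)\geq1$ for $j\geq1$. When $\chi=1$ at most $k$ sites of $W$ are occupied, so
\begin{align*}
\E[V_sf^2]&\leq C\phi^2\,\E\Bigl[\chi\sum_{z\in W}\one\{\xi_z\geq1\}U(z,z)^2\Bigr]\\
&\leq Ck\phi^2\,\E\Bigl[\chi\Bigl(L^{-2}\sum U^2+\log L\sum|\nabla U|^2\Bigr)\Bigr].
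\end{align*}
Now use \eqref{eq:Palm} in the other direction. When $W$ contains at most $k+2$ particles, $\sum_{z\in W}b_zg(\xi_z)\leq Ck$. Absorbing both added particles gives $\phi^2\E[\chi\sum U^2]\leq Ck^2$. Absorbing the one on which $\nabla$ does not act gives $\phi^2\E[\chi\sum|\nabla U|^2]\leq Ck\mathcal D(f)$. Hence
\[
\E[V_sf^2]\leq Ck^3L^{-2}+Ck^2(\log L)\,\mathcal D(f).
\]
The Feynman--Kac bound \cite[Appendix 1, Section 7]{KL} does not require reversibility. For large $n$ it gives
\[
\E\exp\Bigl(k^{-3}\int_IV_s(\xi(s))\,ds\Bigr)\leq\exp\int_I\sup_{\E f^2=1}\bigl(k^{-3}\E[V_sf^2]-\mathcal D(f)\bigr)ds\leq e^{CL^{-2}|I|}\leq C.
\]
So the integral is at most $k^4$ w.o.p.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

We use a change of the boundary rate of the kind introduced for last passage percolation in \cite{EJS}. Let $0<\phi_2<\phi_1<G$ and $\theta=\phi_2/\phi_1$. Let $\xi$ start from $\bigotimes\nu_{\phi_2}$ and be fed at rate $\phi_1$ from the clock of site $0$, with $A(t)$ arrivals up to time $t$. By (M2), $N_y(t)\geq A(t)-\sum_{x=1}^y\xi_x(t)$. The density $\theta^{A(t)}e^{(\phi_1-\phi_2)t}$ changes the arrival rate to $\phi_2$, which makes $\xi$ stationary. Therefore
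\begin{equation}\label{eq:EJS}
\E\theta^{N_y(t)}\leq e^{-(\phi_1-\phi_2)t}\Bigl(\frac{Q(\phi_1)}{Q(\phi_2)}\Bigr)^y=\exp\int_{\phi_2}^{\phi_1}(y\varrho(\lambda)-t)\,d\lambda,\qquad\varrho(\lambda)=\frac{R(\lambda)}\lambda.
\end{equation}

If \eqref{C} fails, there is $\lambda_0\in[0,G)$ such that $\varrho(\lambda)\leq1+C(\lambda-\lambda_0)^2$ in a right neighbourhood of $\lambda_0$. This is clear if $\varrho<1$ somewhere. Otherwise $\varrho\geq1$, and either $\varrho$ has an interior minimum equal to $1$, or $q\geq1$. In the last case $\varrho(0)=1$ and $\varrho'(0)=\gamma\leq0$.

Take $h=t^{-1/3}$, $\phi_2=\lambda_0+h$, $\phi_1=\lambda_0+2h$ and $y=\lfloor t-t^{1/3+\epsilon}\rfloor$, where we may assume $\epsilon<1/6$. Since $\theta\geq1/2$, \eqref{eq:EJS} gives
\[
\Prob(x_m(t)\leq y)=\Prob(N_y(t)<m)\leq2^m\exp(-t^\epsilon+C)\to0.
\]
The last assertion of the theorem follows because $\mathcal F_m(1)<1$. \qed

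\section{The density near the front}\label{sec:front}

In this section we assume \eqref{C}. For $0<\alpha\leq1/2$ consider the statement
\[
H(\alpha):\qquad N_y\bigl((1+y^{-\alpha})\mu_y\bigr)\prec y^{1-2\alpha}\qquad(y\geq1).
\]

\begin{proposition}\label{prop:H}
$H(1/2)$ holds.
\end{proposition}

We first prove $H(1/18)$. This is the only step that uses the second part of \eqref{C}. We then show that $H(\alpha)$ implies $H(\min(3\alpha/2,1/2))$, and six applications give the proposition.

Let $S_{z,y}$ denote a sum of independent exponential variables with rates $b_z,\dotsc,b_y$. Its density is log-concave. Hence it is unimodal, and it is bounded by the inverse of its standard deviation, which is at most $C(y-z+1)^{-1/2}$.

\subsection{A first bound}

\begin{lemma}\label{lem:onesite}
For $z\geq1$, $0<v\leq1$ and every bounded interval $I\subset[0,\infty)$,
\[
\E\int_I\Bigl(g(\eta_z(s))-\frac{\eta_z(s)}{1+v}\Bigr)ds\leq Cv^2|I|+Cv^{-2}\sqrt{1+|I|}.
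\]
\end{lemma}
\begin{proof}
Fix $\lambda_*<G$ with $R(\lambda_*)\geq2G$. Let $X$ be a stationary birth and death chain with birth rate $b_z\lambda$, where $0<\lambda\leq\lambda_*$, and death rates $b_zg(k)$. Let $f(k)$ be $k$ or $g(k)$, with mean $\bar f$. We first show that
\begin{equation}\label{eq:maximal}
\E\sup_{I'\subset I}\Bigl|\int_{I'}(f(X(s))-\bar f)\,ds\Bigr|\leq C\sqrt{1+|I|},
\end{equation}
where $I'$ runs over intervals. The generator of $X$ maps $h$ to $f-\bar f$ if $h(0)=0$ and
\[
h(k+1)-h(k)=-\frac1{b_z\lambda\nu_\lambda(k)}\sum_{j>k}\nu_\lambda(j)(f(j)-\bar f).
\]
These increments are $O(1+k)$, because $\nu_\lambda(k+i)/(\lambda\nu_\lambda(k))\leq\lambda_*^{i-1}/(g(1)\dotsm g(i))$. So the integral in \eqref{eq:maximal} is an increment of $h(X)$ minus an increment of a martingale whose variance over $I$ is at most $C|I|$. Also $\E\sup_Ih(X)^2\leq C(1+|I|)$, as one sees by bounding $\sup_I(1+X)^4$ by its initial value plus its upward jumps. Doob's inequality now gives \eqref{eq:maximal}.

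Put $\phi_*=\min(b_z\lambda_*,\,G\min_{0\leq k<z}b_k)$, $J=\lceil v^{-2}\rceil$, $\phi_j=j\phi_*/J$ and $\lambda_j=\phi_j/b_z$. The processes $\xi^j=\xi^{\phi_j}$, $0\leq j<J$, exist on $[1,z]$, and $\xi^0=0$. Let $U_j=g(\xi_z^j)$ for $1\leq j<J$. We define $U_J$ so that $g(\eta_z)\leq U_J$ at all times. If $\phi_*=b_z\lambda_*$, take $U_J=G$. Otherwise let $k$ be the last site of $[0,z-1]$ with minimal rate. The stationary process $\xi^J$ on $[k+1,z]$ that is fed by the whole clock of $k$ has flux $\phi_*$, and it dominates $\eta$ by (M1). In this case take $U_J=g(\xi_z^J)$.

Let $j(s)$ be the least $j\in[1,J-1]$ such that $\eta_z\leq\xi_z^j$ throughout $[0,s]$, and let $j(s)=J$ if there is none. Then $j(s)$ is nondecreasing in $s$. Lemma \ref{lem:sign} gives $\eta_z(s)\geq\xi_z^{j(s)-1}(s)$. So on the interval where $j(s)=j$, the integrand in the statement is at most $U_j-\xi_z^{j-1}/(1+v)$. By \eqref{eq:C2}, the mean of this stationary process is
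\[
\lambda_j-\frac{R(\lambda_{j-1})}{1+v}\leq\frac GJ+\frac{v\lambda_{j-1}-c\lambda_{j-1}^2}{1+v}\leq Cv^2.
\]
The exception is $U_J=G$, where the mean is at most $G-R(\lambda_*)/2+C/J\leq Cv^2$. Applying \eqref{eq:maximal} for each of the $J$ values of $j$ completes the proof.
\end{proof}

\begin{lemma}
$H(1/18)$ holds.
\end{lemma}
\begin{proof}
Let $\bar N_z=\E N_z$ and $\psi_z=\E[g(\eta_z)-\eta_z/(1+v)]$, both extended by $0$ to negative times. For $z\geq1$,
\[
\frac{d}{dt}\bar N_z=\frac{b_z}{1+v}(\bar N_{z-1}-\bar N_z)+b_z\psi_z.
\]
Solving these equations successively gives
\[
\bar N_y(t)=\E\bar N_0\bigl(t-(1+v)S_{1,y}\bigr)+(1+v)\sum_{z=1}^y\E\psi_z\bigl(t-(1+v)S_{z,y}\bigr).
\]
Take $t=(1+v)\mu_y$. The first term is at most $C\sqrt y$, since $\bar N_0(s)=Gb_0s_+$.

Let $p$ be the density of $t-(1+v)S_{z,y}$. Its level sets $I_u=\{p>u\}$ are intervals and $\int|I_u|\,du=1$. Apply Lemma \ref{lem:onesite} to $I_u\cap[0,\infty)$, integrate over $0<u<\max p$, and use the Cauchy--Schwarz inequality. This gives
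\[
\int p\,\psi_z\leq Cv^2+Cv^{-2}\bigl(\max p+\sqrt{\max p}\bigr)\leq Cv^2+Cv^{-2}(y-z+1)^{-1/4}.
\]
With $v=y^{-1/16}$ we obtain $\E N_y((1+y^{-1/16})\mu_y)\leq Cy^{7/8}$.

Now apply \eqref{eq:subadd} with $v=y^{-1/18}$ and with $O(y^{1/9})$ blocks of length at most $y^{8/9}=v^{-16}$. By the bound just proved, $\sum_j\E\mathcal N_j\leq Cy^{1/9+7/9}$. Counting the jumps from the stack gives $\mathcal N_j\prec y^{8/9}$. The Chernoff bound for the independent variables $\min(\mathcal N_j,n^\epsilon y^{8/9})$ yields $\sum_j\mathcal N_j\prec y^{8/9}$.
\end{proof}

\subsection{Improvement of the exponent}

A bound on the number of particles near the front gives a bound on their triple collisions.

\begin{lemma}\label{lem:dom}
Assume $H(\alpha)$, and let $y\geq1$ and $v\geq y^{-\alpha}$. The following bounds hold simultaneously in $\ell,u,w,s,s'$.
\begin{enumerate}[label=(\alph*)]
\item $\Theta^\eta(\Pi(y,\ell,u,w))\prec(1+v^2\ell)(1+vw)$ if $u\leq v\mu_y$.
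\item $N_y(s')-N_y(s)\prec1+v(s'-s)$ if $0\leq s\leq s'\leq(1+v)\mu_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. If $v>n^{-2\epsilon}$, both bounds hold up to a factor $n^{6\epsilon}$, by $\Theta^\eta\leq\ell w$ and by counting clock points. Otherwise put $\phi=n^\epsilon v$, and let $z\geq y$. Applying \eqref{eq:subadd} and $H(\alpha)$ to $O(zv^{1/\alpha})$ blocks of length at most $(2v)^{-1/\alpha}$ gives
\[
N_z((1+2v)\mu_z)\prec v^2z.
\]
Suppose that $\eta_z(s)>\xi_z^\phi(s)$ for some $s\leq(1+v)\mu_z$. By Lemma \ref{lem:sign}, the left-hand side is then at least the number of jumps of $\xi^\phi$ from $z$ during $((1+v)\mu_z,(1+2v)\mu_z]$. That number is Poisson with mean at least $an^\epsilon v^2z$, and $v^2z\geq1$. W.o.p.\ the two bounds are incompatible. So w.o.p.\ $\eta_z(s)\leq\xi_z^\phi(s)$ for all the sites $z\geq y$ considered and all $s\leq(1+v)\mu_z$. Now (a) follows from Lemma \ref{lem:triple}, and (b) from the Poisson law of the jumps of $\xi^\phi$.
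\end{proof}

In turn, few triple collisions imply a better bound on the number of particles. We use the exponential of the height function, which for the $q$-TAZRP is the one-particle duality function of \cite{BCS}. For general $g$ it satisfies an inequality, with an error that comes only from triple collisions.

\begin{lemma}
$H(\alpha)$ implies $H(\beta)$ for $\beta=\min(3\alpha/2,1/2)$.
\end{lemma}
\begin{proof}
Let $t_y=\mu_y+y^{1-\beta}/a$, so that $t_y\geq(1+y^{-\beta})\mu_y$. We shall prove that
\begin{equation}\label{eq:block}
N_{y'}(t_{y'})-N_y(t_y)\prec1\qquad\text{if }1\leq y'-y\leq y^{2\beta}.
\end{equation}
This suffices. Indeed $N_1(t_1)\prec1$, and one can go from site $1$ to site $y$ in at most $C\sum_{z\leq y}z^{-2\beta}\prec y^{1-2\beta}$ such steps.

Write $\ell=y'-y$, $t=t_y$ and $t'=t_{y'}$. Let $\tilde\eta$ be the process on $(y,y']$ that is empty at time $t$ and is then fed by the jumps of $\eta$ from $y$. Let $\tilde N_z$, $y\leq z\leq y'$, count its jumps from $z$. By (M1), $\tilde\eta\leq\eta$. Hence
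\[
N_{y'}(t')=N_y(t')-\sum_{z=y+1}^{y'}\eta_z(t')\leq N_y(t')-\sum_{z=y+1}^{y'}\tilde\eta_z(t')=N_y(t)+\tilde N_{y'}(t').
\]
Let $p_z$ be the density of $S_{z,y'}$, with $p_{y'+1}=0$, and let
\[
w_z(s)=\Prob(S_{z+1,y'}\leq t'-s<S_{z,y'})=p_z(t'-s)/b_z.
\]
Then $w_z'(s)=(p_z-p_{z+1})(t'-s)$. Take $\delta=n^{-\epsilon}$ and $r=1-\delta$, so that $r\geq q$ for large $n$. For $t\leq s\leq t'$ define
\[
Y(s)=\sum_{z=y+1}^{y'}w_z(s)\,r^{\tilde N_z(s)}.
\]
We have $Y(t')=r^{\tilde N_{y'}(t')}$ and $Y(t)=\Prob(S_{y+1,y'}>t'-t)$. Since $t'-t\leq\mu_{y'}-\mu_y+\sqrt\ell/a$, we have $Y(t)\geq c_0$ for a constant $c_0>0$. This follows from the Berry--Esseen theorem for large $\ell$, and is clear for bounded $\ell$.

Sum by parts, drop the nonnegative boundary term at $y$, and use $r^{\tilde N_z}-r^{\tilde N_{z-1}}=\delta r^{\tilde N_z}[\tilde\eta_z]_r$. We find that the drift of $Y$ is at least
\[
\delta\sum_zp_z(t'-s)\,r^{\tilde N_z}\bigl([\tilde\eta_z]_r-g(\tilde\eta_z)\bigr).
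\]
As $[k]_r\geq g(k)$ for $k\leq2$, it follows that
\begin{equation}\label{eq:Y}
r^{\tilde N_{y'}(t')}\geq c_0+\mathcal M-G\delta A,\qquad A=\sum_{z=y+1}^{y'}\int_t^{t'}p_z(t'-s)\one\{\eta_z(s)\geq3\}\,ds,
\end{equation}
where $\mathcal M$ is the final value of a martingale that starts at $0$ and has jumps of size at most $\delta$.

\emph{The martingale.} We have $w_z(s)\leq C(1+t'-s)^{-1/2}$. If $y'-z+1\geq a(t'-s)/2$ this follows from the bound on $p_z$, and otherwise from Chebyshev's inequality for $S_{z,y'}$. The heights $\tilde N_z$ of the occupied sites are distinct, so $\sum_zg(\tilde\eta_z)r^{2\tilde N_z}\leq G/\delta$. Thus the predictable quadratic variation is
\[
\delta^2\int_t^{t'}\sum_zb_zg(\tilde\eta_z)w_z^2r^{2\tilde N_z}\,ds\leq C\delta\log(2+\ell).
\]
By Freedman's inequality, $|\mathcal M|\leq c_0/3$ w.o.p.

\emph{The term $A$.} We claim that $A\prec1$. Fix $\epsilon'>0$. For a dyadic integer $j\leq\ell$, consider the sites with $j\leq y'-z+1<2j$. There $p_z\leq Cj^{-1/2}$. Up to an error smaller than any power of $n$, we may restrict the integrals to
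\[
|s-\mu_z-(t'-\mu_{y'})|\leq n^{\epsilon'}\sqrt j.
\]
This is a parallelogram with at most $j$ sites, with width $2n^{\epsilon'}\sqrt j$, and with $u\leq Cn^{\epsilon'}y^{1-\beta}$. So Lemma \ref{lem:dom}(a) applies with $v=Cn^{\epsilon'}y^{-\alpha}$. Since $j\leq y^{2\beta}\leq y^{3\alpha}$, we have $y^{-\alpha}\leq j^{-1/3}$. The contribution of these sites is therefore
\[
\prec n^{4\epsilon'}j^{-1/2}(1+j^{1/3})(1+j^{1/6})\leq4n^{4\epsilon'}.
\]
There are $O(\log n)$ values of $j$ and $\epsilon'$ is arbitrary, so the claim holds.

By \eqref{eq:Y}, w.o.p.\ $r^{\tilde N_{y'}(t')}\geq c_0/3$, and hence $\tilde N_{y'}(t')\leq Cn^\epsilon$. This proves \eqref{eq:block}, and with it Proposition \ref{prop:H}.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

Except in the proof of Theorem \ref{thm:slow}, we continue to assume \eqref{C}, and we use Lemma \ref{lem:dom} with $\alpha=1/2$.

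\subsection{Estimates for the passage times}

For $y\geq1$, let $e_{i,y}$ be the integral of $b_yg(\eta_y(s))$ over the time during which particle $i$ is on top at site $y$. The $e_{i,y}$ are independent standard exponential variables, independent of the times $T_i(0)$, and the process can be constructed from these two families. Put $S_i(y)=\sum_{x=1}^ye_{i,x}/b_x$. Let $L_i(y)$ be the time that particles $i$ and $i+1$ spend together at the sites $1,\dotsc,y$, with $L_0=0$. Let $\Theta_i(y)$ be the time that particle $i$ spends in triple collisions at these sites.

While particle $i$ is at a site $y$ with $\eta_y\leq2$,
\[
g(\eta_y)\one\{i\text{ is on top}\}=1-\one\{x_{i-1}=y\}+q\one\{x_{i+1}=y\}.
\]
When $\eta_y\geq3$ the two sides differ by at most $G$. Integration in time gives
\begin{equation}\label{eq:ident}
T_i(y)=T_i(0)+S_i(y)+L_{i-1}(y)-qL_i(y)+E_i(y),
\end{equation}
where $E_i(0)=0$ and $|E_i(z)-E_i(y)|\leq G|\Theta_i(z)-\Theta_i(y)|$.

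Since $g(k)\geq1$ for $k\geq1$, we also have $T_i(x)\leq\max(T_i(x-1),T_{i-1}(x))+e_{i,x}/b_x$. So for $z>y$, $T_i(z)$ is at most the maximum, over $j\leq i$, of $T_j(y)$ plus the last passage time from $(j,y+1)$ to $(i,z)$ with weights $e_{\cdot,x}/b_x$. Put $d=i-j+1$. There are at most $(z-y)^{d-1}$ paths. Each has $z-y+d-1$ vertices and mean weight at most $\mu_z-\mu_y+d/a$. By Bernstein's inequality and a union bound, w.o.p.
\begin{equation}\label{eq:LPP}
T_i(z)\leq\mu_z-\mu_y+\max_{1\leq d\leq i}\Bigl(T_{i-d+1}(y)+n^\epsilon\bigl(\sqrt{d(z-y)}+d\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:window}
We have $T_i(y)-\mu_y\prec\sqrt{iy}+i$ and $\mu_y-T_1(y)\prec\sqrt y$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:LPP} and $T_i(0)\prec i$. For the second, let $y\geq1$ and $i\leq K=\lceil\log^2n\rceil$. By the first bound, w.o.p.\ particle $i$ crosses the sites $(k,2k]$ inside a parallelogram $\Pi(k,k,u,w)$ with $u=n^\epsilon\sqrt k$ and $w=u+\mu_{2k}$. Lemma \ref{lem:dom}(a), with $v=n^\epsilon k^{-1/2}/a$, gives $\Theta_i(2k)-\Theta_i(k)\prec\sqrt k$. Also $\Theta_i(1)\leq T_i(1)\prec1$. Summing over dyadic $k$ gives $|E_i(y)|\prec\sqrt y$.

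Now multiply \eqref{eq:ident} by $q^{i-1}$ and sum. The collision times telescope:
\[
\sum_{i\leq K}q^{i-1}(T_i(y)-\mu_y)=\sum_{i\leq K}q^{i-1}\bigl(T_i(0)+S_i(y)-\mu_y+E_i(y)\bigr)-q^KL_K(y).
\]
The absolute value of the right-hand side is $\prec\sqrt y$, because $L_K(y)\leq T_K(y)\prec y$. On the left-hand side, the first bound controls the terms with $i\geq2$ from above. The lower bound for the term $i=1$ follows.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $\epsilon_0>0$. If $i\leq K$ and $y\geq n^{\epsilon_0}K$, then $\Theta_i(y+\lfloor y/K\rfloor)-\Theta_i(y)\prec1$. Consequently $\Theta_i(z)-\Theta_i(y)\prec1+K\log(z/y)$ for $z\geq y$.
\end{lemma}
\begin{proof}
Put $v=\sqrt{K/y}\leq n^{-\epsilon_0/2}$. We claim that
\begin{equation}\label{eq:osc}
|T_i(z)-T_i(y)-(\mu_z-\mu_y)|\prec1/v\qquad\text{for }y<z\leq y+v^{-2}.
\end{equation}
For the lower bound, apply \eqref{eq:restart} at time $T_i(y)$ with the new stack at $y+1$. At that time $N_{y+1}\leq i-1$. So $T_i(z)-T_i(y)$ is at least the time that the first particle of the new process needs to leave $z$, and Lemma \ref{lem:window} applies.

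For the upper bound, Lemma \ref{lem:window} gives $T_K(z)-\mu_z\prec vy$ for $y\leq z\leq2y$. So at these sites Lemma \ref{lem:dom}, with $n^\epsilon v$ in place of $v$, covers the first $K$ particles. Its part (b) gives $d\prec1+v(T_i(y)-T_{i-d+1}(y))$. Inserting this in \eqref{eq:LPP}, we get w.o.p., for $\epsilon<\epsilon_0/4$,
\[
T_i(z)-T_i(y)-(\mu_z-\mu_y)\leq\frac1v\max_{d\geq1}\bigl(1-n^{-\epsilon}d+n^\epsilon\sqrt d+n^\epsilon vd\bigr)\leq\frac{Cn^{3\epsilon}}v.
\]
This proves \eqref{eq:osc}.

Thus w.o.p.\ particle $i$ crosses the sites $(y,y+v^{-2}]$ inside a parallelogram of width $n^\epsilon/v$ with $u\leq n^\epsilon v\mu_y$. Lemma \ref{lem:dom}(a) gives the first assertion. The second follows because $(y,z]$ is covered by $1+CK\log(z/y)$ such blocks.
\end{proof}

\subsection{Stability of the reflection map}

The following lemma is deterministic. Part (b) is a comparison principle of a standard type; compare \cite{Sar2}. Norms are supremum norms on a fixed interval $[0,t]$.

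\begin{lemma}\label{lem:stab}
Let $(Z,\Lambda)$ solve \eqref{eq:Sk} for $F$.
\begin{enumerate}[label=(\alph*)]
\item Let $X_i=f_i+\ell_{i-1}-q\ell_i$, $1\leq i\leq K$, be c\`adl\`ag functions with $X_1\leq\dotsb\leq X_K$. Assume that $\ell_0=0$, that each $\ell_i$ is continuous, nondecreasing and starts at $0$, and that for $i<K$ the measure $d\ell_i$ is carried by $\{X_{i+1}-X_i\leq\delta\}$. Put $\varepsilon_i=\|f_i-F_i\|$ and $d_i=\|\ell_i-\Lambda_i\|$. Then for $i\leq m<K$
\[
d_i\leq\frac1{1-q}\Bigl(\sum_{j<K}q^{(j-m)_+}(\varepsilon_j+\varepsilon_{j+1}+\delta)+q^{K-m}d_K\Bigr),\qquad\|X_i-Z_i\|\leq\varepsilon_i+d_{i-1}+qd_i.
\]
\item Let $\kappa$ be continuous and nondecreasing, with $\kappa(0)=0$. Suppose that $A_i(0)=0$ and $|A_i(s')-A_i(s)|\leq|\kappa(s')-\kappa(s)|$ for all $i,s,s'$. Then $Z'=\Gamma(F+A)$ satisfies $|Z_i'-Z_i|\leq\kappa$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
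(a) For $i<K$ let $\Psi_i(s)=\sup_{s'\leq s}(f_i-f_{i+1}+\ell_{i-1}+q\ell_{i+1})_+(s')$. Then $\Psi_i\leq(1+q)\ell_i\leq\Psi_i+\delta$. The first inequality follows from $X_{i+1}\geq X_i$. The second follows by approaching the last point of increase of $\ell_i$ before $s$ through times at which $X_{i+1}-X_i\leq\delta$. Comparison with the equation for $\Lambda_i$ gives
\[
d_i-d_{i-1}\leq\varepsilon_i+\varepsilon_{i+1}+\delta+q(d_{i+1}-d_i).
\]
Hence $d_i-d_{i-1}\leq\sum_{j=i}^{K-1}q^{j-i}(\varepsilon_j+\varepsilon_{j+1}+\delta)+q^{K-i}d_K$, and we sum over $i$.

(b) Put $u_i=Z_i'-Z_i-\kappa$, $\Delta_i=\Lambda_i'-\Lambda_i$ and $\one_i=\one\{u_i>0\}$. Each $u_i$ is continuous and of bounded variation, with $u_i(0)=0$ and $du_i\leq d\Delta_{i-1}-q\,d\Delta_i$. Therefore
\[
d\sum_{i\geq k}q^{i-k}(u_i)_+\leq\one_k\,d\Delta_{k-1}+\sum_{i\geq k}q^{i+1-k}(\one_{i+1}-\one_i)\,d\Delta_i.
\]
The series converge absolutely because $q<\vartheta$. On the support of $d\Lambda_i'$ we have $u_{i+1}\leq u_i$, and on the support of $d\Lambda_i$ we have $u_{i+1}\geq u_i$. So the last sum is nonpositive. The first term vanishes for $k=1$, and for $k>1$ it is nonpositive once $u_{k-1}\leq0$ is known. By induction $u_k\leq0$ for all $k$. Finally, exchange $Z$ and $Z'$.
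\end{proof}

Taking $X=f=\ell=0$ in (a) and letting $K\to\infty$ gives the crude bound
\begin{equation}\label{eq:crude}
\|\Lambda_m\|\leq C\sum_jq^{(j-m-1)_+}\|F_j\|.
\end{equation}

\subsection{Proofs of the main results}

We use Sakhanenko's theorem \cite{Sak}. Let $Y_k$ be independent and centered, with $\lambda\E|Y_k|^3e^{\lambda|Y_k|}\leq\E Y_k^2$ for some $\lambda>0$. Then they can be coupled with independent centered Gaussian variables $Y_k'$ of the same variances so that, with an absolute constant $c$,
\[
\E\exp\Bigl(c\lambda\max_{j\leq N}\Bigl|\sum_{k\leq j}(Y_k-Y_k')\Bigr|\Bigr)\leq1+\lambda\Bigl(\sum_{k\leq N}\E Y_k^2\Bigr)^{1/2}.
\]
We apply it to $Y_k=(e_{i,k}-1)/b_k$, independently for each $i$. Writing $s_y=\sigma_y^2$, we obtain independent Brownian motions $B_i$, independent of the times $T_j(0)$, such that
\begin{equation}\label{eq:KMT}
\max_{y\leq n^2}|S_i(y)-\mu_y-B_i(s_y)|\prec1.
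\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The coupling does not depend on $m$, so we may fix $m\leq n$. Let $\epsilon<1/2$, $K=m+\lceil\log^2n\rceil$ and $y_0=\lceil n^\epsilon K\rceil$. For $i\leq K$ define $X_i$ and $\ell_i$ on $[0,s_{n^2}]$ by linear interpolation of the values
\[
X_i(0)=\ell_i(0)=0,\qquad X_i(s_y)=T_i(y)-\mu_y,\quad\ell_i(s_y)=L_i(y)-L_i(y_0)\quad(y_0\leq y\leq n^2).
\]
The $X_i$ are ordered. Put $f_i=X_i-\ell_{i-1}+q\ell_i$ and $\delta=n^\epsilon$.

We first check the condition on $d\ell_i$ in Lemma \ref{lem:stab}(a). If $\ell_i$ increases on $[s_{y-1},s_y]$, then $y>y_0$ and particles $i$ and $i+1$ meet at site $y$. So $T_{i+1}(y)-T_i(y)\leq e_{i+1,y}/b_y$ and, with $e_{0,y}=0$,
\[
T_{i+1}(y-1)-T_i(y-1)\leq T_i(y)-T_i(y-1)\leq\frac{e_{i-1,y}+e_{i,y}}{b_y}+\Theta_i(y)-\Theta_i(y-1).
\]
Both gaps are $\prec1$, by Lemma \ref{lem:local}. So the condition holds w.o.p.

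Next let $\kappa(s)=n^\epsilon\bigl(\min(s,s_{y_0})+K\log_+(s/s_{y_0})\bigr)$ and $\Delta_i=f_i-B_i$. We claim that w.o.p.
\begin{equation}\label{eq:incr}
|\Delta_i(s')-\Delta_i(s)|\leq|\kappa(s')-\kappa(s)|+\delta\qquad\text{for all $s,s'$ and all $i\leq K$}.
\end{equation}
On $[0,s_{y_0}]$ the function $f_i$ is linear, with slope $\prec1$ in absolute value by Lemma \ref{lem:window}, and $|B_i(s')-B_i(s)|\prec1+|s'-s|$. Beyond $s_{y_0}$, the increments of $f_i$ between grid points are those of $S_i(y)-\mu_y+E_i(y)$, by \eqref{eq:ident}. There we use \eqref{eq:KMT}, Lemma \ref{lem:local}, and the bound $\log(z/y)\leq C\log(s_z/s_y)$. The oscillation between two neighbouring grid points is $\prec1$. This proves \eqref{eq:incr}.

By \eqref{eq:incr}, the function $\tilde A_i(s)=\inf_{s'}(\Delta_i(s')+|\kappa(s)-\kappa(s')|)$ lies between $\Delta_i-\delta$ and $\Delta_i$. Put $A_i=\tilde A_i-\tilde A_i(0)$ for $i\leq K$ and $A_i=0$ for $i>K$. Then $A$ satisfies the hypothesis of Lemma \ref{lem:stab}(b), and $\|f_i-B_i-A_i\|\leq\delta$ for $i\leq K$.

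Let $Z'=\Gamma(B+A)$, and compare $X$ with $Z'$ by Lemma \ref{lem:stab}(a). The term $q^{K-m}d_K$ is negligible, because w.o.p.\ $d_K$ is at most a power of $n$, by \eqref{eq:crude} and Lemma \ref{lem:window}. Together with Lemma \ref{lem:stab}(b), this gives w.o.p.
\[
\|X_m-Z_m\|\leq\|X_m-Z_m'\|+\|Z_m'-Z_m\|\leq Cm\delta+\kappa(s_{n^2})\leq mn^{3\epsilon}.
\]
This settles the sites $y\geq y_0$. For $y<y_0$, both $|T_m(y)-\mu_y|$ and $|X_m(s_y)|$ are at most $T_m(y_0)+\mu_{y_0}\prec mn^\epsilon$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Brownian scaling, $Z_m(\sigma_M^2)$ has the law of $\sigma_MZ_m(1)$, and $\sigma_M$ is of order $\sqrt M$. Part (a) follows from Theorem \ref{thm:main}, \eqref{eq:equiv} and the Lipschitz property of $\mathcal F_m$. Part (c) follows in the same way from Proposition \ref{prop:Z}(c), since $mM^{\epsilon'}=o(\sqrt M\,m^{-1/6})$ for small $\epsilon'$.

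For (b), we have $T_i(x_i(t)-1)\leq t<T_i(x_i(t))$, with $T_i(-1)=0$. For fixed $i$ and all $t\leq n/2$, Theorem \ref{thm:main} therefore gives $|t-x_i(t)-Z_i(x_i(t))|=o(\sqrt n)$ and $|t-x_i(t)|=o(n)$, uniformly and in probability. Scaling and the continuity of $Z$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $K=m+\lceil\log^2n\rceil$. The time $T_i(0)$ is bounded by a sum of $i(l+1)$ independent exponential variables of mean $O(\sqrt n)$, so $T_K(0)\prec\sqrt n$. The arrivals at site $1$ are points of the clock of site $0$, whose total rate is $\phi=G\beta_l/\sqrt n$. By (M1), $\eta\leq\xi^\phi$ on the positive sites. So Lemma \ref{lem:triple} gives directly
\[
\Theta^\eta(\Pi(0,n,u,w))\prec1+w/\sqrt n.
\]
For $i\leq K$ and $y\leq n$, \eqref{eq:LPP} gives $T_i(y)-\mu_y\prec\sqrt n$. Taking $w=Cn$ gives $\Theta_i(n)\prec\sqrt n$. The telescoping argument of Lemma \ref{lem:window} then gives $|T_i(y)-\mu_y|\prec\sqrt n$. We may now take $w=n^{1/2+\epsilon}$, and obtain $\Theta_i(n)\prec1$.

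Define $X_i,\ell_i,f_i$ on $[0,s_n]$ as in the proof of Theorem \ref{thm:main}, but with $y_0=0$ and $X_i(0)=T_i(0)$. The condition on $d\ell_i$ holds as before. By \eqref{eq:ident} and \eqref{eq:KMT}, $\|f_i-T_i(0)-B_i\|\prec1$. Lemma \ref{lem:stab}(a) and \eqref{eq:crude} complete the proof.
\end{proof}

\appendix
\section{The distribution of $Z_m$ and its limit as $m\to\infty$}\label{app}

Here we prove Proposition \ref{prop:Z}. Part (a) is an infinite system version of the invariance principle in \cite{KPS}. The argument for part (c) follows ideas of \cite{BO,LiW}.

\begin{proof}[Proof of (a)]
Let $X_i(t)=y_i(t)-i+\gamma t$, and let $(1+q)\ell_i(t)$ be the time up to $t$ during which $y_{i+1}=y_i+1$, that is, $X_{i+1}=X_i$. Then $X_i=f_i+\ell_{i-1}-q\ell_i$, where the $f_i$ are orthogonal martingales with unit jumps and $\langle f_i\rangle_t=t-\ell_{i-1}(t)-q\ell_i(t)$. Lemma \ref{lem:stab}(a), with $F=0$, $\delta=0$ and $K\to\infty$, gives $\E\ell_i(t)\leq Ci\sqrt t$. By the martingale central limit theorem, the processes $n^{-1/2}f_i(n\,\cdot)$ converge jointly to the $B_i$.

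Realize this convergence almost surely. The norms $\|n^{-1/2}f_i(n\,\cdot)-B_i\|$ are bounded in $L^2$, uniformly in $i$ and $n$. So their geometrically weighted sums tend to $0$ in $L^1$, and Lemma \ref{lem:stab}(a) gives the result.
\end{proof}

\begin{proof}[Proof of (b)]
For $q=0$ these are standard properties of the GUE. Let $q>0$. By \cite[Theorem 2]{TW09}, $\Prob(y_m(t)+\gamma t\leq s\sqrt t)$ converges to the integral \eqref{eq:Fm} with the determinant taken for the kernel $(1+q)^{-1}\Meh(z/(1+q),z'/(1+q))$ on $L^2(-s/\gamma,\infty)$. The substitution $z=-(1+q)x$ turns this determinant into $D_s$.

By Mehler's formula, $\Meh=\sum_{k\geq0}q^kP_k$, where $P_k$ is the projection onto the $k$-th Hermite function for the weight $e^{-(1-q^2)x^2/2}$. For an interval $I$, the trace norm of $\Meh^{1/2}\one_I\Meh^{1/2}$ is $\int_I\Meh(x,x)\,dx\leq|I|$. So $D_s(\zeta)$ is Lipschitz in $s$, locally uniformly in $\zeta$. With (a), this proves \eqref{eq:Fm} and the Lipschitz property. Finally, $1-\mathcal F_m(s)\geq1-\mathcal F_1(s)=D_s(1)$. This is positive, because the top eigenfunction of $\Meh$ is not supported on a half-line.
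\end{proof}

\begin{proof}[Proof of (c)]
For $q=0$ this is \cite{TW94}. Let $q>0$, $\mathcal N=\#\{i:Z_i(1)\leq s\}$ and $(\zeta;q)_k=\prod_{0\leq j<k}(1-q^j\zeta)$. We first show that $\E(\zeta;q)_{\mathcal N}=D_s(\zeta)$. Both sides are entire, equal $1$ at $0$, and are bounded by $(-|\zeta|;q)_\infty$. When inserted as the numerator in \eqref{eq:Fm}, both give $\Prob(\mathcal N\geq m)$ for every $m$. By induction on $m$, they agree at $1,q^{-1},q^{-2},\dotsc$. Their difference divided by $(\zeta;q)_\infty$ is thus entire. It is uniformly bounded on the circles $|\zeta|=q^{-j-1/2}$ and vanishes at $0$, so it is zero.

Take $\zeta=-q^{-m}$ and divide by $(\zeta;q)_\infty=\det(I-\zeta\Meh)_{L^2(\mathbb R)}$. With determinants now on $L^2(s/(1-q),\infty)$, we obtain
\[
\E\frac1{(-q^{\mathcal N-m};q)_\infty}=\det\Bigl(I-\sum_{k\geq0}\frac{P_k}{1+q^{m-k}}\Bigr)=\E\det\Bigl(I-\sum_{k\in J}P_k\Bigr).
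\]
Here the random set $J$ contains each $k$ independently with probability $1/(1+q^{m-k})$. The last equality holds because the determinant is affine in the coefficient of each $P_k$.

The last determinant decreases as $J$ grows. For $J=\{0,\dotsc,j-1\}$ it is the probability $\mathcal G_j(s)$ that the largest eigenvalue of a $j\times j$ GUE matrix is at most $s/\sqrt\gamma$. For $0<k<m/2$, we have $[0,m-k)\subset J\subset[0,m+k)$ with probability at least $1-Cq^k$. So, up to $Cq^k$, the right-hand side lies between $\mathcal G_{m+k}(s)$ and $\mathcal G_{m-k}(s)$. Up to $Cq^k$, the left-hand side lies between $\mathcal F_{m+k}(s)$ and $\mathcal F_{m-k}(s)$. Shifting $m$, we get for $k<m/3$
\[
\mathcal G_{m+2k}(s)-Cq^k\leq\mathcal F_m(s)\leq\mathcal G_{m-2k}(s)+Cq^k.
\]
Take $k=\lfloor m^{1/4}\rfloor$, so that $k/\sqrt m=o(m^{-1/6})$, and apply \cite{TW94}.
\end{proof}

\end{document}
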